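\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Local time decay with slowly decaying potentials]
{An elementary proof of resolvent estimates and local time decay for
fractional Schr\"odinger operators with slowly decaying potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Taira's theorem on the resolvent and
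the local time decay of fractional Schr\"odinger operators with slowly decaying
positive potentials. Both parts follow from one minimal velocity estimate that
is uniform in the energy. No pseudodifferential calculus is used. We also show
that the decay rate in the original statement has to be corrected for some
higher order operators, and we find the exact rate for them.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction}

This paper is about the operators $P=p_0(D)+V(x)$ on $\R^n$, $n\ge1$, where $V$
is positive, repulsive and of size $\jap{x}^{-\mu}$. The models are
\begin{align*}
&P=(-\Delta)^m+V(x) &&(m\in\mathbb{Z}_{\ge1},\ 0<\mu<2m),\\
&P=(1-\Delta)^m-1+V(x) &&(m>0,\ 0<\mu<2).
\end{align*}
For $-\Delta+V$, the local decay of the propagator is decided at zero energy,
and it depends on the size and the sign of $V$.

\begin{itemize}
\item (Rapidly decaying potentials) The resolvent can be expanded around the
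free one, and the decay has a finite order. See Jensen--Kato \cite{JK}.
\item (Slowly decaying attractive potentials) Perturbation theory is no longer
available, but the order is still finite. See Fournais--Skibsted \cite{FS}.
Ito--Tagawa \cite{IT} recently obtained low-energy resolvent bounds in this
case by an elementary commutator method.
\item (Slowly decaying repulsive potentials) The local decay is faster than
every power of $t$. See Yafaev \cite{Y} and Nakamura \cite{N}, and Mizutani
\cite{M} for an application to Strichartz estimates.
\end{itemize}

Taira \cite{T} extended the last result to general $p_0$, and we know of no
other proof in that generality. He builds a Weyl--H\"ormander calculus for an
exotic metric and shows that $(P+\la)^{-1}$ belongs to it uniformly down to
$\la=0$. A second parametrix then gives a weak Agmon estimate. Semiclassical
Mourre theory for a rescaled operator and a change of weights give the
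low-energy resolvent bounds, and the high energies are treated separately.

Our aim is to prove the theorem without this machinery. The weak Agmon estimate
comes from the inequality $P\ge V$ and a short induction on commutators. One
differential inequality, valid at all energies, replaces the resolvent
estimates of Mourre theory. Apart from textbook facts (the spectral theorem,
Duhamel's formula, Rellich's compactness theorem), everything needed for the
main theorem is proved below.

\subsection{Main theorem}

The hypotheses are those of \cite{T}, and they are in force throughout.

\begin{ass}\label{a:symbol}
The function $p_0\ge0$ is smooth on $\R^n$, and for some $m>0$ and
$k\in\mathbb{Z}_{\ge1}$,
\begin{gather*}
|\pa_\xi^\alpha p_0(\xi)|\le C_\alpha\jap{\xi}^{2m-|\alpha|},\qquad
\xi\cdot\pa_\xi p_0(\xi)\gtrsim p_0(\xi)\qquad(\xi\in\R^n),\\
p_0(\xi)\sim|\xi|^{2k}\quad(|\xi|\le1),\qquad
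p_0(\xi)\gtrsim\jap{\xi}^{2m}\quad(|\xi|\ge1).
\end{gather*}
\end{ass}

\begin{ass}\label{a:pot}
The function $V$ is smooth and real, and for some $0<\mu<2k$ and $C_1,R_0>0$,
\begin{gather*}
|\pa_x^\alpha V(x)|\le C_\alpha\jap{x}^{-\mu-|\alpha|},\qquad
V(x)\ge C_1\jap{x}^{-\mu}\qquad(x\in\R^n),\\
-x\cdot\pa_xV(x)\gtrsim\jap{x}^{-\mu}\qquad(|x|>R_0).
\end{gather*}
\end{ass}

\begin{ass}\label{a:ev}
The self-adjoint operator $P=p_0(D)+V(x)$, with domain $H^{2m}(\R^n)$, has empty
point spectrum.
\end{ass}

The results are expressed through the exponent
\[
\theta:=\frac12+\frac{2k-1}{4k}\mu .
\]

\begin{thm}\label{t:main}
$(i)$ $($Powers of the resolvent$)$ Let $N\in\mathbb{Z}_{\ge1}$ and
$\gamma>\max(N-\frac12,N\theta)$. The maps
\[
F_\pm(z):=\jap{x}^{-\gamma}(P-z)^{-N}\jap{x}^{-\gamma}\in B(L^2),
\qquad z\in\C_\pm,
\]
extend to the closed half planes $\overline{\C}_\pm$, the origin included. The
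extensions are H\"older continuous on bounded sets, and on all of
$\overline{\C}_\pm$ if $m\ge\frac12$. They satisfy $F_+(0)=F_-(0)$ and
\[
\sup_{z\in\overline{\C}_\pm}\jap{z}^{N(1-\frac1{2m})}\|F_\pm(z)\|<\infty .
\]

\noindent$(ii)$ $($Local time decay$)$ Let $s>0$. Take $a=0$ if $m>\frac12$, and
any $a>s(\frac1{2m}-1)$ if $m\le\frac12$. Then
\[
\|\jap{x}^{-s}\jap{P}^{-a}e^{-itP}\jap{x}^{-s}\|\lesssim
\begin{cases}
\jap{t}^{-s}&\text{if }\theta<1,\\
\jap{t}^{-s}\log(2+|t|)&\text{if }\theta=1,\\
\jap{t}^{-s/\theta}&\text{if }\theta>1.
\end{cases}
\]
In particular, $\|\phi e^{-itP}\phi\|=O(\jap{t}^{-\infty})$ for
$\phi\in C_c^\infty(\R^n)$ if $m>\frac12$.
\end{thm}

The third rate cannot be improved.

\begin{prop}\label{p:lower}
For all $s>0$ and $a\ge0$, we have
$\|\jap{x}^{-s}\jap{P}^{-a}e^{-itP}\jap{x}^{-s}\|\gtrsim|t|^{-s/\theta}$ when
$|t|$ is large.
\end{prop}

\begin{rem}
$(1)$ Part $(i)$ is \cite[Theorem 1.4 $(i)$]{T} together with the high-energy
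bound of \cite[Section 5.1]{T}. There $F_\pm(z)$ is written
$\jap{x}^{-\gamma}R_\pm(z)^N\jap{x}^{-\gamma}$. For $m<\frac12$ the bound allows
growth in $z$, and we read the H\"older continuity in \cite{T} as a local
property.

$(2)$ The rate asserted in \cite[Theorem 1.4 $(ii)$]{T} is $\jap{t}^{-s'}$ for
every $s'<s$. Our part $(ii)$ gives this whenever $\theta\le1$, that is,
$\mu\le2k/(2k-1)$. This covers all cases with $k=1$. \emph{When $\theta>1$ the
assertion is false as printed}: by Proposition \ref{p:lower}, it holds exactly
for $s'\le s/\theta$. The argument in \cite[Section 5.2]{T} shows that every
rate is reached with a sufficiently large weight, and that conclusion is not
affected.

$(3)$ An example is $P=\Delta^2+\jap{x}^{-2}$, which has no eigenvalues by the
virial theorem (see \cite[Appendix A]{T}). Here $\theta=5/4$, so
$\|\jap{x}^{-s}e^{-itP}\jap{x}^{-s}\|\sim|t|^{-4s/5}$ for large $|t|$.
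\end{rem}

\subsection{Key estimate}

To an energy $\la>0$ we attach a length $r$ and a momentum $\kappa$ by
\[
(r,\kappa):=\begin{cases}
(\la^{-\frac1\mu},\la^{\frac1{2k}})&\text{if }\la\le1,\\
(1,\la^{\frac1{2m}})&\text{if }\la\ge1,
\end{cases}
\qquad\text{and we put}\qquad v:=\frac\la\kappa,\quad h:=\frac1{r\kappa}.
\]
A classical particle of low energy $\la$ turns back at distance about $r$ from
the origin and leaves with speed about $v$. For $\la\le1$, the number
$h=\la^{\frac1\mu-\frac1{2k}}$ is the semiclassical parameter of \cite{N,T}.
Directly from the definitions,
\begin{equation}\label{scales}
r\ge1,\qquad r^{-\mu}\le\la,\qquad h\le1,\qquad\text{and}\qquad
r/v=r^{2\theta}\ \text{ if }\la\le1 .
\end{equation}
Let $1_R$ denote multiplication by the indicator function of $\{|x|\le R\}$.

\begin{thm}\label{t:key}
There is $0<\delta<\frac14$ with the following property. Let
$\psi\in C_c^\infty((1-\delta,1+\delta))$ be real and set
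$U_\la(t):=e^{-itP}\psi(P/\la)$. Then, for every $M\in\mathbb{Z}_{\ge1}$,
\[
\|1_SU_\la(t)1_R\|\lesssim\jap{r/R}^{-M}\jap{vt/S}^{-M}
\qquad(\la>0,\ t\in\R,\ 1\le R\le S).
\]
The constant depends on $\psi$ only through finitely many of the norms
$\|\psi^{(j)}\|_{L^\infty}$.
\end{thm}

The first factor says that the state avoids the forbidden region, and the second
says that it escapes. They are obtained in Sections \ref{s:agmon} and
\ref{s:velocity}. In Section \ref{s:main} we deduce Theorem \ref{t:main} by
summing geometric series. Thus the propagator is estimated first and the
resolvent afterwards, which reverses the order of \cite{T}.

Several ideas are borrowed. Excluding the forbidden region and then using the
dilation generator is the strategy of \cite{N,T}, and Lemma \ref{l:agmon} is a
variant of \cite[Theorem 1.6]{T} with a different proof. Conjugating the
resolvent by exponentials of $x$ goes back to Combes--Thomas \cite{CT}. For
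fixed $\la$, Lemma \ref{l:escape} is a case of the minimal velocity estimates of
Sigal--Soffer and Skibsted, in the form given by Hunziker--Sigal--Soffer
\cite[Theorem 1.1]{HSS}. The paper \cite{HSS} also derives resolvent smoothness
from them, with larger weights than we can afford. We prove the lemma by
applying the differential inequality method of Mourre \cite{Mo} and
Jensen--Mourre--Perry \cite{JMP} to the propagator. As in Royer \cite{R}, a
dissipative term makes up for missing positivity of the commutator. The
threshold $N-\frac12$ is reached by Kato's smoothing argument \cite{K} and a
dyadic decomposition of Agmon--H\"ormander type \cite{AH}.

\subsection{Notation}

We write $D=-i\pa_x$, $\jap{x}=(1+|x|^2)^{1/2}$,
$\C_\pm=\{\pm\Im z>0\}$, $\ad_XB=XB-BX$ and $E_\la=1_{[0,\la]}(P)$. The symbol
$\|\cdot\|$ is the norm of $L^2$ or of $B(L^2)$. Constants in $\lesssim$, $\sim$
and $O(\cdot)$ never depend on $\la,t,z,R,S$. We fix
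$\chi\in C_c^\infty(\R^n;[0,1])$ equal to $1$ on $\{|x|\le1\}$ and to $0$ on
$\{|x|\ge2\}$. The Fourier transform is normalized by
$f(x)=\int\hat f(\zeta)e^{ix\cdot\zeta}d\zeta$.

\section{Preliminary}

Let $A=\frac12(x\cdot D+D\cdot x)$, and write
$B(\omega)=e^{-i\omega A}Be^{i\omega A}$ for $\omega\in\R$. We call a bounded
operator $B$ \emph{smooth} if $B(\omega)$ is $C^\infty$ in norm. Its derivatives
at $\omega=0$ are denoted by $B'=i[B,A]$ and $B^{(j)}$. For $P$ itself,
\[
P(\omega)=p_0(e^\omega D)+V(e^{-\omega}x),\qquad
P'=(\xi\cdot\pa_\xi p_0)(D)-x\cdot\pa_xV .
\]
We shall work with the normalized resolvent $T:=\la(P+\la)^{-1}$.

\begin{lem}\label{l:smooth}
$(i)$ If $g$ is the sum of a constant and a function in
$C_c^\infty((0,\infty))$, then $g(P/\la)$ is smooth, and
$\|g(P/\la)^{(j)}\|\lesssim1$ for each $j$, uniformly in $\la>0$.

\noindent$(ii)$ Let $\la\le1$, $W_\zeta:=e^{i\kappa x\cdot\zeta}$ and
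$T_\zeta:=W_\zeta^{-1}TW_\zeta$. Then $T_\zeta$ is $C^\infty$ in norm, and
$\|\pa_\zeta^\alpha T_\zeta\|\lesssim1$ for each $\alpha$, uniformly in
$\zeta\in\R^n$ and $\la$.
\end{lem}

\begin{proof}
We have $|\pa^\alpha p_0|\lesssim|\xi|^{\max(2k-|\alpha|,0)}$ for $|\xi|\le1$ by
Taylor's formula, and $|\pa^\alpha p_0|\lesssim|\xi|^{-|\alpha|}p_0$ for
$|\xi|\ge1$. These bounds and Assumption \ref{a:pot} give
\[
|(\xi\cdot\pa_\xi)^jp_0|\lesssim p_0,\qquad
|(x\cdot\pa_x)^jV|\lesssim V,\qquad
\kappa^{|\alpha|}|\pa^\alpha p_0|\lesssim p_0+\la\quad(\la\le1).
\]
The families $P(\omega)$ and $W_\zeta^{-1}PW_\zeta=p_0(D+\kappa\zeta)+V$ are
$C^\infty$ with values in $B(H^{2m},L^2)$, so $T(\omega)$ and $T_\zeta$ are
$C^\infty$ in norm. If $B$ is a derivative of one of the two families at the
origin, the displayed bounds say that $\pm B\lesssim P+\la$ as forms. Hence
\[
\tilde B:=(P+\la)^{-1/2}B(P+\la)^{-1/2}=O(1).
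\]
Every derivative of $T(\omega)$ or $T_\zeta$ at the origin is a linear
combination of products $T^{1/2}\tilde B_1\cdots\tilde B_lT^{1/2}$, and so it is
$O(1)$. The derivatives at other points are unitarily equivalent to these. This
proves $(ii)$, and it shows that $\|T^{(j)}\|\lesssim1$.

For $(i)$, note that $g(P/\la)$ differs by a constant from
$f(T)=\int\hat f(y)e^{iyT}dy$, where $f\in C_c^\infty((0,1))$ does not depend on
$\la$. Repeated use of Duhamel's formula gives
$\|(e^{iyT})^{(j)}\|\lesssim\jap{y}^j$, which we integrate against $|\hat f|$.
\end{proof}

We also need elliptic regularity in a crude form: for fixed $\la$,
\begin{equation}\label{elliptic}
E_\la\in B(L^2,H^s)\quad\text{for all }s\ge0 .
\end{equation}
Indeed, $(p_0(D)+1)E_\la=E_\la(PE_\la)+(1-V)E_\la$ and $V$ is bounded on $H^s$,
so the statement for $s$ implies the one for $s+2m$.

\section{Weak Agmon estimate}\label{s:agmon}

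\subsection{The forbidden region}

\begin{lem}\label{l:agmon}
There is $c>0$ such that $\|1_{cr}D^\beta E_\la\|=O(\la^\infty)$ as $\la\to0$,
for every multi-index $\beta$.
\end{lem}

\begin{proof}
Choose $c$ with $C_1(3c)^{-\mu}\ge16$, and let $\la\le1$ be so small that
$cr\ge1$. Then $P\ge V\ge16\la1_{2cr}$. Since $TPT\le\la$, it follows that
\begin{equation}\label{quarter}
\|T1_{2cr}\|\le\tfrac14 .
\end{equation}

Put $X:=\chi(x/(cr))=\int\hat\chi(\zeta)W_{h\zeta/c}\,d\zeta$. Because
$[W_\zeta,T_\eta]=W_\zeta(T_\eta-T_{\eta+\zeta})$, the operator
$\ad_{W_{\zeta_1}}\cdots\ad_{W_{\zeta_l}}T$ is a unitary factor times an $l$-fold
difference of $\zeta\mapsto T_\zeta$. By Lemma \ref{l:smooth} $(ii)$ its norm is
$O(|\zeta_1|\cdots|\zeta_l|)$. Integrating, we get
\begin{equation}\label{adX}
\|\ad_X^lT\|\lesssim h^l .
\end{equation}

Let $j\ge1$. We have $E_\la=TE_\la\cdot(1+P/\la)E_\la$, where the last factor
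has norm at most $2$. We also have
$X^jT=\sum_{l=0}^j\binom jl(\ad_X^lT)X^{j-l}$ and $X^j=1_{2cr}X^j$. So
\eqref{quarter} and \eqref{adX} yield
\[
\|X^jE_\la\|\le2\|X^jTE_\la\|
\le\tfrac12\|X^jE_\la\|+C\sum_{l=1}^jh^l\|X^{j-l}E_\la\| .
\]
By induction, $\|X^jE_\la\|\lesssim h^j$ for every $j$.

Finally, $\|D^{2\beta}X^jE_\la\|\lesssim1$, by \eqref{elliptic} for $E_1$ and the
uniform bounds on the derivatives of $X$. As
$\|D^\beta u\|^2\le\|u\|\|D^{2\beta}u\|$, we obtain
\[
\|1_{cr}D^\beta E_\la\|\le\|D^\beta X^jE_\la\|\lesssim h^{j/2}.
\]
Here $j$ is arbitrary, and $h$ is a positive power of $\la$ because $\mu<2k$.
\end{proof}

\subsection{Localization in position and momentum}

\begin{prop}\label{p:loc}
For every $\ell\ge0$ and every $\beta$,
\[
\|\jap{x}^{-\ell}D^\beta E_\la\|\lesssim r^{-\ell}\kappa^{|\beta|}
\qquad(\la>0).
\]
\end{prop}

\begin{proof}
For a given $\beta$, the case $\ell=0$ implies all the others. Indeed, for small
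$\la$ we split at $|x|=cr$ and use Lemma \ref{l:agmon}, and for the remaining
$\la$ we have $r\sim1$. In particular the claim holds for $\beta=0$.

We proceed by induction on $|\beta|$. The number $Y:=\|D^\beta E_\la\|$ is finite
by \eqref{elliptic}. The Leibniz rule, the induction hypothesis and
\eqref{scales} give
\[
\|[V,D^\beta]E_\la\|
\lesssim\sum_{|\alpha|<|\beta|}
\|\jap{x}^{-\mu-|\beta|+|\alpha|}D^\alpha E_\la\|
\lesssim\sum_{|\alpha|<|\beta|}r^{-\mu}h^{|\beta|-|\alpha|}\kappa^{|\beta|}
\lesssim\la\kappa^{|\beta|}.
\]
Since $PD^\beta E_\la=D^\beta E_\la(PE_\la)+[V,D^\beta]E_\la$, we get
$\|PD^\beta E_\la\|\le\la(Y+C\kappa^{|\beta|})$.

By Assumption \ref{a:symbol} there is $K$, independent of $\la$, such that
$p_0(\xi)\ge2\la$ whenever $|\xi|\ge K\kappa$. Thus
$|\xi^\beta|^2\le(K\kappa)^{2|\beta|}+(2\la)^{-1}p_0(\xi)|\xi^\beta|^2$ for all
$\xi$. Using $p_0(D)\le P$, we conclude that
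\[
Y^2\le(K\kappa)^{2|\beta|}+(2\la)^{-1}Y\|PD^\beta E_\la\|
\le(K\kappa)^{2|\beta|}+\tfrac12Y(Y+C\kappa^{|\beta|}).
\]
Hence $Y\lesssim\kappa^{|\beta|}$.
\end{proof}

\section{Proof of the key estimate}\label{s:velocity}

\subsection{Mourre inequality}

The next lemma fixes the number $\delta$ of Theorem \ref{t:key}. Set
$J:=[1-2\delta,1+2\delta]$ and $\Pi:=1_J(P/\la)$.

\begin{lem}\label{l:mourre}
There are $0<\delta<\frac14$ and $b>0$ such that $\Pi P'\Pi\ge5b\la\Pi$ for all
$\la>0$.
\end{lem}

\begin{proof}
Assumptions \ref{a:symbol} and \ref{a:pot} give $P'\ge c_0P-C1_{R_0}$ with
$c_0>0$. It is therefore enough to show that $\la^{-1}\|\Pi1_{R_0}\|^2\to0$ as
$\delta\to0$, uniformly in $\la$. This quantity is $O(\la^\infty)$ as $\la\to0$
by Lemma \ref{l:agmon}, and it is at most $\la^{-1}$. Both bounds are uniform in
$\delta$, so we may restrict $\la$ to a compact interval
$[\la_0,\la_1]\subset(0,\infty)$.

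The spectral measures of $P$ have no atoms by Assumption \ref{a:ev}, so their
distribution functions are uniformly continuous. Thus $\Pi\to0$ strongly as
$\delta\to0$, uniformly in $\la\in[\la_0,\la_1]$. The operator
$E_{2\la_1}1_{R_0}$ is compact by \eqref{elliptic} and Rellich's theorem. Hence
$\Pi1_{R_0}=\Pi E_{2\la_1}1_{R_0}\to0$ in norm, uniformly in these $\la$.
\end{proof}

\subsection{Escape with respect to the dilation generator}

\begin{lem}\label{l:escape}
Let $\tau:=\la|t|\ge1$ and $Q:=1_{[-b\tau,b\tau]}(A)$. Then
$\|QU_\la(t)Q\|\lesssim\tau^{-M}$ for every $M\in\mathbb{Z}_{\ge1}$.
\end{lem}

\begin{proof}
Taking adjoints if necessary, we assume $t>0$. Choose a real
$g\in C_c^\infty((0,\infty))$ with $g(y)=y$ near $J$. Choose a smooth
$\eta\ge0$ that vanishes on $[1-\delta,1+\delta]$ and equals $1$ outside $J$. Put
\[
\widetilde P:=g(P/\la),\qquad\Gamma:=\eta(P/\la),\qquad
G:=\widetilde P-i\Gamma,\qquad\Psi:=\psi(P/\la).
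\]
Then $U_\la(t)=e^{-i\tau G}\Psi$. By Lemma \ref{l:smooth} $(i)$, these four
operators are smooth, with bounds independent of $\la$.

We first transfer Lemma \ref{l:mourre} to $\widetilde P$. Let
$\Phi=\varphi(P/\la)$, where $\varphi\in C_c^\infty((0,\infty))$ equals $1$ on
$J$ and is supported where $g(y)=y$. Differentiating
$\Phi(\la\widetilde P-P)=0$ in $B(H^{2m},L^2)$ gives
$\Phi'(\la\widetilde P-P)+\Phi(\la\widetilde P'-P')=0$. We multiply by $\Pi$ on
both sides and find $\Pi\widetilde P'\Pi=\la^{-1}\Pi P'\Pi\ge5b\Pi$. Since
$\|\widetilde P'\|\lesssim1$, the Cauchy--Schwarz inequality shows that
\begin{equation}\label{global}
\widetilde P'\ge4b-C(1-\Pi)\ge4b-C\Gamma .
\end{equation}

For smooth $B$ and $\e\ge0$, let
\[
B_\e:=\sum_{j=0}^M\frac{(-i\e)^j}{j!}B^{(j)},
\]
the Taylor polynomial of the formal expression $e^{-\e A}Be^{\e A}$. On families
of smooth operators consider the derivation
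$\mathcal D:=\pa_\e+i(\cdot)'=\pa_\e+[A,\cdot]$. The sum telescopes, and
\[
\mathcal DB_\e=i\frac{(-i\e)^M}{M!}B^{(M+1)}=O(\e^M)\qquad(B=G,\Psi).
\]
Both $\widetilde P'$ and $\Gamma'$ are self-adjoint. So \eqref{global} gives
$\e_0\in(0,1]$, independent of $\la$, such that
\[
\Im G_\e=-\Gamma-\e\widetilde P'+O(\e^2)\le-3b\e\qquad(0\le\e\le\e_0).
\]
Consequently $\|e^{-iyG_\e}\|\le e^{-3b\e y}$ for $y\ge0$. By Duhamel's formula,
\[
\mathcal De^{-i\tau G_\e}
=-i\int_0^\tau e^{-i(\tau-y)G_\e}(\mathcal DG_\e)e^{-iyG_\e}dy
=O(\tau\e^Me^{-3b\e\tau}).
\]

The operators $e^{\pm\e A}Q$ are bounded by $e^{b\e\tau}$. Define
\[
\Theta(\e):=Qe^{\e A}\,e^{-i\tau G_\e}\Psi_\e\,e^{-\e A}Q .
\]
Then $\Theta(0)=QU_\la(t)Q$ and $\|\Theta(\e_0)\|\lesssim e^{-b\e_0\tau}$, while
\[
\pa_\e\Theta(\e)=Qe^{\e A}\,\mathcal D(e^{-i\tau G_\e}\Psi_\e)\,e^{-\e A}Q
=O(\tau\e^Me^{-b\e\tau}).
\]
Integration over $[0,\e_0]$ gives $\|\Theta(0)\|\lesssim\tau^{-M}$.
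\end{proof}

\subsection{From the dilation generator to the position}

\begin{proof}[Proof of Theorem \ref{t:key}]
Write $E=E_{2\la}$, so that $U_\la(t)=EU_\la(t)E$. The scales attached to $\la$
and $2\la$ are comparable, so Proposition \ref{p:loc} applies to $E$. We claim
that, for every $M$,
\begin{equation}\label{diag}
\|1_LU_\la(t)1_L\|\lesssim\jap{vt/L}^{-M}\qquad\text{if }L\ge r .
\end{equation}
We may assume $\sigma:=v|t|/L\ge1$. Then $\tau=\la|t|=\kappa L\sigma\ge\sigma$,
because $\kappa L\ge h^{-1}\ge1$. Put $\rho:=\kappa\sigma^{1/2}$ and
$Z:=\chi(D/\rho)1_L$. Proposition \ref{p:loc} gives
\[
\|E(1-\chi(D/\rho))\|\le\rho^{-2M}\||D|^{2M}E\|\lesssim\sigma^{-M}.
\]
By the Leibniz rule on the Fourier side,
$A^{2M}\chi(D/\rho)=\sum_{|\alpha|\le2M}c_\alpha(D/\rho)(\rho x)^\alpha$, with
$c_\alpha\in C_c^\infty(\R^n)$ independent of $\rho$. As $\rho L\ge1$, it follows
that
\[
\|(1-Q)Z\|\le(b\tau)^{-2M}\|A^{2M}Z\|\lesssim(\rho L/\tau)^{2M}=\sigma^{-M}.
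\]
Thus $E1_L=EQZ+O(\sigma^{-M})$, and so
$1_LU_\la(t)1_L=Z^*QU_\la(t)QZ+O(\sigma^{-M})$. Now \eqref{diag} follows from
Lemma \ref{l:escape}.

Let $1\le R\le S$ and $L:=\max(S,r)$. Proposition \ref{p:loc} with $\beta=0$
gives $\|E1_R\|\lesssim\jap{r/R}^{-M}$ for every $M$. Together with \eqref{diag},
\[
\|1_SU_\la(t)1_R\|\lesssim\min\bigl(\jap{r/R}^{-4M},\jap{vt/L}^{-2M}\bigr)
\le\jap{r/R}^{-2M}\jap{vt/L}^{-M}.
\]
Since $L\le S\jap{r/R}$, we have $\jap{vt/S}\le\jap{r/R}\jap{vt/L}$, and the
estimate follows. The function $\psi$ entered only through the norms
$\|\Psi^{(j)}\|$ for finitely many $j\ge0$. By the proof of Lemma \ref{l:smooth},
these are controlled by finitely many $\|\psi^{(j)}\|_{L^\infty}$.
\end{proof}

\section{Resolvent estimates and time decay of the propagator}\label{s:main}

In this section $R$ and $S$ run over $\{1,2,4,\dots\}$. Splitting the weights
into dyadic annuli, we have for $B\in B(L^2)$ and $\gamma>0$
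\begin{equation}\label{dyadic}
\|\jap{x}^{-\gamma}B\jap{x}^{-\gamma}\|
\lesssim\sum_{R\le S}(RS)^{-\gamma}\bigl(\|1_SB1_R\|+\|1_SB^*1_R\|\bigr).
\end{equation}
Since $U_\la(t)^*=U_\la(-t)$, the terms with $B^*$ below have the same form as
those with $B$, and we omit them. We also use
\begin{equation}\label{geom}
\sum_RR^{-\ell}\jap{y/R}^{-M}\lesssim\jap{y}^{-\ell}
\qquad(y\in\R,\ 0<\ell<M).
\end{equation}
Fix $q>1$ close to $1$ and $\psi\ge0$ as in Theorem \ref{t:key}, such that
$\sum_{\la\in\Lambda}\psi(y/\la)=1$ for $y>0$, where $\Lambda=q^{\mathbb Z}$. As
$0$ is not an eigenvalue, $\sum_{\la\in\Lambda}\psi(P/\la)=1$ strongly.

\subsection{Resolvent estimates}

\begin{lem}\label{l:integral}
Let $\nu\ge1$ be real and $\gamma>\nu-\frac12$. Uniformly in $\la>0$ and in
$f\in L^1(\R)$ with $|f(t)|\le|t|^{\nu-1}$,
\[
\Bigl\|\jap{x}^{-\gamma}\int f(t)U_\la(t)\,dt\,\jap{x}^{-\gamma}\Bigr\|
\lesssim r^{-2\gamma}(r/v)^\nu .
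\]
\end{lem}

\begin{proof}
Take $\e>0$ with $\gamma_0:=(1+\e)(\nu-\frac12)<\gamma$, and then take $M$ large.
For $R\le S$ we split the integral at $|t|=t_0:=(R/v)(S/R)^{1+\e}$.

Let $f_0=f1_{[-t_0,t_0]}$ and $B_0=\int f_0(t)U_\la(t)1_R\,dt$. Theorem
\ref{t:key} for $\psi^2$ and Young's inequality give
\begin{align*}
\|B_0\|^2=\|B_0^*B_0\|
&\le\iint|f_0(t)f_0(t')|\,\|1_Re^{-i(t-t')P}\psi^2(P/\la)1_R\|\,dt\,dt'\\
&\lesssim\jap{r/R}^{-2M}(R/v)\|f_0\|_{L^2(\R)}^2
\lesssim\jap{r/R}^{-2M}(R/v)\,t_0^{2\nu-1}.
\end{align*}
For the other part, Theorem \ref{t:key} gives directly
\[
\int_{|t|>t_0}|t|^{\nu-1}\|1_SU_\la(t)1_R\|\,dt
\lesssim\jap{r/R}^{-M}t_0^\nu(S/R)^{-\e M}\le\jap{r/R}^{-M}(R/v)^\nu .
\]
Altogether,
\[
\Bigl\|1_S\int f(t)U_\la(t)\,dt\,1_R\Bigr\|
\lesssim\jap{r/R}^{-M}(R/v)^\nu(S/R)^{\gamma_0}.
\]
We insert this in \eqref{dyadic}. The sum over $S$ converges since
$\gamma_0<\gamma$, and it leaves $v^{-\nu}\sum_RR^{\nu-2\gamma}\jap{r/R}^{-M}$.
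As $2\gamma>2\nu-1\ge\nu$, we can finish with \eqref{geom}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main} $(i)$]
Since $F_-(z)=F_+(\bar z)^*$, it suffices to estimate $F_+$. Choose
$\nu\in(N,N+1)$ with $\gamma>\max(\nu-\frac12,\nu\theta)$. For $z\in\C_+$ set
\begin{align*}
F_\la(z)&:=\jap{x}^{-\gamma}(P-z)^{-N}\psi(P/\la)\jap{x}^{-\gamma}\\
&\phantom{:}=\frac{i^N}{(N-1)!}\jap{x}^{-\gamma}
\int_0^\infty t^{N-1}e^{itz}U_\la(t)\,dt\,\jap{x}^{-\gamma}.
\end{align*}
We have $|e^{itz}-e^{itz'}|\le2(t|z-z'|)^{\nu-N}$ for $t\ge0$ and $z,z'\in\C_+$.
So Lemma \ref{l:integral}, with the exponents $N$ and $\nu$, gives
\begin{equation}\label{pieces}
\|F_\la(z)\|\lesssim r^{-2\gamma}(r/v)^N,\qquad
\frac{\|F_\la(z)-F_\la(z')\|}{|z-z'|^{\nu-N}}\lesssim r^{-2\gamma}(r/v)^\nu .
\end{equation}

Consider first $|z|\le2$. For $\la\le1$, both bounds in \eqref{pieces} are at
most $r^{-2(\gamma-\nu\theta)}$ by \eqref{scales}. Hence they are summable over
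$\la\in\Lambda\cap(0,8]$. The other $\la$ together form a spectral cutoff
supported in $[4,\infty)$, whose contribution is bounded and Lipschitz by the
spectral theorem. Thus $F_+$ is bounded and H\"older continuous on
$\C_+\cap\{|z|\le2\}$.

Consider next $\varrho/2\le|z|\le2\varrho$ with $\varrho\ge1$. There are $O(1)$
values $\la\in\Lambda\cap[\varrho/8,8\varrho]$, and for them $r\sim1$ and
$v\sim\varrho^{1-\frac1{2m}}$. The other $\la$ form a spectral cutoff supported
at distance at least $\varrho/4$ from $z$. Its contribution is
$O(\varrho^{-N})$, with Lipschitz constant $O(\varrho^{-N-1})$. By
\eqref{pieces}, on this half annulus $F_+$ is $O(\varrho^{-N(1-\frac1{2m})})$ and
has H\"older constant $O(\varrho^{-\nu(1-\frac1{2m})})$.

This proves the bound and the H\"older continuous extension to
$\overline{\C}_+$. If $m\ge\frac12$, all these constants are bounded in
$\varrho$, so the H\"older continuity is global. Finally, $F_+$ and $F_-$ agree
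on $(-\infty,0)$, which lies in the resolvent set. By continuity they agree at
$0$.
\end{proof}

\subsection{Local time decay estimates}

\begin{proof}[Proof of Theorem \ref{t:main} $(ii)$]
We may assume $|t|\ge1$. By Theorem \ref{t:key} and \eqref{dyadic},
\[
\|\jap{x}^{-s}U_\la(t)\jap{x}^{-s}\|
\lesssim\sum_{R\le S}R^{-s}\jap{r/R}^{-M}S^{-s}\jap{vt/S}^{-M}.
\]
If we drop the condition $R\le S$, then \eqref{geom} bounds the sum by
$r^{-s}\jap{vt}^{-s}$. If we drop the last factor instead and sum first over $S$,
it bounds the sum by $r^{-2s}$. The functions
$y\mapsto\jap{\la}^a\jap{\la y}^{-a}\psi(y)$ have derivatives bounded uniformly
in $\la$, so we may use them in place of $\psi$. Therefore
\[
\|\jap{x}^{-s}\jap{P}^{-a}e^{-itP}\jap{x}^{-s}\|
\lesssim\sum_{\la\in\Lambda}\jap{\la}^{-a}\min\bigl(r^{-2s},(rv|t|)^{-s}\bigr).
\]
The terms with $\la>1$ add up to at most
$|t|^{-s}\sum_{\la>1}\la^{-a-s(1-\frac1{2m})}$, which is $O(|t|^{-s})$ by the
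choice of $a$. For $\la\le1$ we have $rv=r^{2-2\theta}$, and $r$ runs through a
geometric sequence starting at $1$. These terms add up to at most
\[
|t|^{-s}\sum_{r^{2\theta}\le|t|}r^{2s(\theta-1)}+\sum_{r^{2\theta}>|t|}r^{-2s}.
\]
The second sum is $O(|t|^{-s/\theta})$. The first term is $O(|t|^{-s})$,
$O(|t|^{-s}\log(2+|t|))$ or $O(|t|^{-s/\theta})$, according as $\theta<1$,
$\theta=1$ or $\theta>1$. The assertion on $\phi e^{-itP}\phi$ follows because
$s$ is arbitrary.
\end{proof}

\appendix

\section{Optimality of the decay rate}

This appendix is not used in the proof of Theorem \ref{t:main}. We construct a
state near the turning point that stays there for a time comparable to
$r/v=r^{2\theta}$.

\begin{proof}[Proof of Proposition \ref{p:lower}]
Let $\la\le1$ and $R=Kr$, with a constant $K\ge1$ to be chosen. Take a normalized
$u_0\in C_c^\infty(\{\frac12<|x|<1\})$ and put $u=R^{-n/2}u_0(x/R)$. Then
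\[
\|(1-E_\la)u\|^2\le\la^{-1}(u,Pu)\lesssim\la^{-1}(R^{-2k}+R^{-\mu})
\lesssim K^{-\mu}.
\]
We fix $K$ so that $\|(1-E_\la)u\|\le\frac18$. It follows that
$\|(1-\jap{P}^{-a})u\|\le\frac14$ for small $\la$.

Let $X=\chi(x/R)$, so that $Xu=u$ and
\[
[X,P]=\int\hat\chi(\zeta)e^{ix\cdot\zeta/R}
\bigl(p_0(D)-p_0(D+\zeta/R)\bigr)d\zeta .
\]
For a large fixed integer $\ell$ we have
$|\pa_\xi p_0(\xi)|\lesssim|\xi|^{2k-1}+|\xi|^\ell\lesssim
v\jap{\xi/\kappa}^\ell$, because $v=\kappa^{2k-1}$ and $\kappa\le1$. Since
$1/R\le\kappa$, this gives
\[
|p_0(\xi)-p_0(\xi+\zeta/R)|\lesssim(v/R)\jap{\zeta}^{\ell+1}\jap{\xi/\kappa}^\ell.
\]
Proposition \ref{p:loc} now shows that $\|[X,P]E_\la\|\lesssim v/r=r^{-2\theta}$.
By Duhamel's formula, there is $c_1>0$ such that
\[
\|[X,e^{-itP}]E_\la\|\le|t|\,\|[X,P]E_\la\|\le\tfrac14
\qquad\text{for }|t|\le c_1r^{2\theta}.
\]
For such $t$ we get $\|[X,e^{-itP}]u\|\le\frac12$, and hence
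$\|Xe^{-itP}u\|\ge\frac12$. As $u$ and $X$ are supported in $\{|x|\le2R\}$, we
have for small $\la$
\[
\tfrac14\le\|X\jap{P}^{-a}e^{-itP}u\|
\lesssim r^{2s}\|\jap{x}^{-s}\jap{P}^{-a}e^{-itP}\jap{x}^{-s}\| .
\]
Given a large $|t|$, we choose $\la$ so that $|t|=c_1r^{2\theta}$. Then
$r^{-2s}\sim|t|^{-s/\theta}$, which proves the proposition.
\end{proof}

\end{document}
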